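\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\C{\mathcal C}
\def\G{\mathcal G}
\def\S{\mathcal S}

\begin{document}

\title{A supercritical Neumann problem in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $-\eps^2\Delta u+u=u^q$ under homogeneous Neumann conditions in a smooth bounded convex domain of $\R^3$, with no symmetry assumption. For every supercritical $q$ and \emph{every} small $\eps$, we find at least $c/\eps$ nonconstant positive solutions. Earlier constructions had to exclude a sequence of resonant values of $\eps$. The main tool is an a priori estimate in a cone of monotone periodic functions. In $\R^N$ the method applies for $q<(N+1)/(N-3)$.
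\end{abstract}

\maketitle

\section{Introduction}
For $N\ge3$, $q>1$ and $\eps>0$, we study the Lin--Ni--Takagi problem
\begin{equation}\label{P}
\begin{cases}
-\eps^2\Delta u+u=u^q\quad&\mbox{in }\Omega,\\
u>0&\mbox{in }\Omega,\\
\partial_\nu u=0&\mbox{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^N$ is a bounded domain of class $C^\infty$. The function $u\equiv1$ is always a solution. We ask whether a nonconstant one exists as soon as $\eps$ is small, when $q$ lies above the Sobolev exponent.

For $q<\frac{N+2}{N-2}$ the answer is positive in every domain \cite{LNT}, and the same holds for $q=\frac{N+2}{N-2}$ \cite{AM,Wang}. For larger $q$, existence for all small $\eps$ is known under symmetry assumptions. In the ball it goes back to \cite{LN}. A flexible approach, due to Serra and Tilli \cite{ST}, Bonheure, Noris and Weth \cite{BNW}, and Colasuonno and Noris \cite{CN}, is to work in a cone of monotone functions, where solutions obey a priori bounds in spite of the supercritical growth. For later uses of such cones in symmetric settings, see \cite{CM,BCNW,Le}.

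Without symmetry, apart from exponents very close to the critical one \cite{dPMP}, the known solutions concentrate on sets of positive dimension, as predicted by a conjecture of Ni \cite{Ni}. The concentration set may be the boundary \cite{MM}, a geodesic or a minimal submanifold of the boundary \cite{Mal,MaMa}, or a segment orthogonal to the boundary \cite{WY,AY}. All these constructions meet a resonance: as $\eps\to0$, infinitely many eigenvalues of the linearized operator cross zero, and the values of $\eps$ near the crossings have to be discarded. As far as we know, existence for all small $\eps$ has remained open for fixed supercritical $q$ in general convex domains, even in $\R^3$. We settle this case.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^3$ be bounded, smooth and convex, and let $q>5$. There exist $\eps_0,c_0>0$ such that \eqref{P} has at least $c_0/\eps$ nonconstant solutions for every $\eps\in(0,\eps_0)$.
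\end{theorem}

Together with \cite{LNT,AM,Wang}, this gives nonconstant solutions in such domains for every $q>1$ and all small $\eps$.

Theorem \ref{thm:main} is a case of a more general statement. From now on we assume
\begin{equation}\label{range}
\frac{N+2}{N-2}<q<\frac{N+1}{N-3}\qquad(5<q<\infty\ \mbox{ if }N=3).
\end{equation}
Let $d(P,Q):=|P-Q|$ on $\partial\Omega\times\partial\Omega$. An \emph{orthogonal chord} is a critical point $(P,Q)$ of $d$, with $P\ne Q$, such that the open segment from $P$ to $Q$ lies in $\Omega$. A compact set $\Lambda$ of orthogonal chords is \emph{essential} if it has an open neighborhood $O$ such that $\overline O$ contains no other critical point of $d$ and the Poincar\'e--Hopf index $\mathrm{ind}(\nabla d,O)$ is not zero.

\begin{theorem}\label{thm:general}
Assume \eqref{range}, and let $\Omega$ have an essential set $\Lambda$ of orthogonal chords. There exist $\eps_0,c_0,C>0$ such that \eqref{P} has at least $c_0/\eps$ nonconstant solutions for every $\eps\in(0,\eps_0)$. For each of them there is a pair $(P,Q)$, whose distance from $\Lambda$ tends to zero with $\eps$, such that
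\[
u>1\ \mbox{ on }[P,Q],\qquad u(x)\le Ce^{-\mathrm{dist}(x,[P,Q])/(2\eps)}+C\eps\ \mbox{ in }\Omega.
\]
\end{theorem}

The hypothesis holds for every convex domain when $N$ is odd. In any dimension, it holds if some orthogonal chord is nondegenerate, or is an isolated critical point and a local extremum of $d$. The closest earlier result is that of Ao and Yang \cite{AY}, who treat a nondegenerate chord in $\R^3$ with $\eps$ away from the resonances. We do not treat domains without an essential set of chords, nor exponents $q\ge\frac{N+1}{N-3}$.

We describe the proof. Write $n:=N-1$ and $x=(y,z)\in\R^n\times\R$. The solutions of \cite{WY,AY} are modeled on the ground state $W(y)$ of $-\Delta W+W=W^q$ in $\R^n$. We use instead the $z$-periodic solutions of
\begin{equation}\label{E}
-\Delta u+u=u^q
\end{equation}
that bifurcate from $W$, discovered by Dancer \cite{Dancer1}. If their period varies with their amplitude, we can choose the amplitude so that a whole number of periods fits into the chord, and the resonance disappears. Such solutions serve as ends of entire solutions in \cite{dPKPW}. Related configurations are the chains of spikes in \cite{AMW}, where $q$ is subcritical, and the Delaunay-type surfaces in \cite{BM}.

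The difficulty is to show that the period does vary for \emph{every} $q$ in \eqref{range}, since the bifurcation coefficients are not explicit. Here we use the idea of \cite{ST,BNW,CN}. For $T>0$ let $\Sigma:=\R^n\times(\R/T\Z)$, with $|z|\le T/2$. A function on $\Sigma$ is \emph{symmetric} if it depends only on $|y|$ and $|z|$. We introduce the cone
\[
\C:=\Big\{u\in C(\Sigma)\mbox{ symmetric, nonincreasing in $|y|$ and in $|z|$},\ \lim_{|y|\to\infty}u=0\Big\}
\]
and the energy
\[
I(u):=\int_\Sigma\left(\frac{|\nabla u|^2+u^2}2-\frac{u^{q+1}}{q+1}\right)dx.
\]

\begin{theorem}\label{thm:bound}
Assume \eqref{range}. For all $T>0$ and $c\in\R$, the set $\S_{T,c}$ of positive classical solutions $u\in\C$ of \eqref{E} with $I(u)=c$ is bounded in $L^\infty(\Sigma)$.
\end{theorem}

Monotonicity lowers the dimension by one away from the origin, so blow-up can occur only there. A blowing-up sequence spirals around a singular solution, as in \cite{JL,Dancer2}. By an argument in the spirit of \cite{Simon}, we show that this cannot happen at constant energy. If the period were constant, the bifurcating branch would then lie in a compact analytic set with exactly one endpoint, which is impossible.

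Section \ref{sec2} contains the proof of Theorem \ref{thm:bound}. In Section \ref{sec3} we deduce that the period is nonconstant. Theorems \ref{thm:general} and \ref{thm:main} are proved in Section \ref{sec4}. Appendix \ref{A} gives an inequality for analytic functions needed in Section \ref{sec2}.

\section{A priori bounds for monotone periodic solutions}\label{sec2}

We set
\[
m:=\frac2{q-1},\qquad\sigma:=\frac{N-2}2-m,\qquad\ell^{q-1}:=m(N-2-m),\qquad B:=(q-1)\ell^{q-1}.
\]
Condition \eqref{range} says that $0<\sigma<\frac12$, and $B=N-2+2\sigma$. Under \eqref{range} the following facts are known.
\begin{itemize}
\item[$(F_1)$] The equation $-\Delta V=V^q$ has no positive solution in $\R^{N-1}$ \cite{GS}.
\item[$(F_2)$] A positive solution of $-\Delta U=U^q$ in $\R^N$ with $U\le C|x|^{-m}$ is radial about a point \cite{Zou}. The radial solutions are decreasing and satisfy $|x|^mU\to\ell$ at infinity \cite{JL}.
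\item[$(F_3)$] The only positive solution of $-\Delta v+\ell^{q-1}v=v^q$ on $S^{N-1}$ is $v\equiv\ell$ \cite{BVV}.
\item[$(F_4)$] The equation $-\Delta W+W=W^q$ has a unique positive, radial, decaying solution in $\R^n$, and $W$ is comparable to $(1+|y|)^{-(n-1)/2}e^{-|y|}$. The operator $-\Delta+1-qW^{q-1}$ has exactly one negative eigenvalue $-k_0^2$, with a positive, radially decreasing eigenfunction $Z\le CW$. Its kernel is spanned by the $\partial_iW$, and the rest of its spectrum is positive and bounded away from zero \cite{Kwong,NT}.
\end{itemize}

Let $\G:=(-\Delta+1)^{-1}$. At infinity $W$ is comparable to the fundamental solution of $-\Delta+1$ in $\R^n$. Hence
\begin{equation}\label{G}
\G(e^{-\beta|y|})\le C_\beta W\ \mbox{ for }\beta>1,\qquad \lim_{R\to\infty}\big\|W^{-1}\G(W^q\mathbf 1_{\{|y|>R\}})\big\|_\infty=0,
\end{equation}
and every positive solution of \eqref{E} on $\Sigma\cap\{|y|\ge1\}$ is bounded below by a positive multiple of $W$.

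We fix $T$ and $c$, and write $\rho(x):=\min\{|x|,1\}$.

\begin{lemma}\label{pointwise}
There exists $C>0$ such that $u\le C\rho^{-m}W$ for all $u\in\S_{T,c}$.
\end{lemma}
\begin{proof}
We first show that $\rho^mu\le C$. Otherwise there are $u_j\in\S_{T,c}$ and maximum points $x_j=(y_j,z_j)$ of $\rho^mu_j$ such that $\lambda_j:=u_j(x_j)^{-1/m}$ satisfies $\rho(x_j)/\lambda_j\to\infty$. By symmetry we take $y_j=|y_j|e_1$ and $z_j\in[0,T/2]$. Up to a subsequence, $\lambda_j^mu_j(x_j+\lambda_j\,\cdot)$ converges to a bounded solution $V$ of $-\Delta V=V^q$ in $\R^N$ with $V(0)=1$.

Along a subsequence, either $|y_j|/\lambda_j\to\infty$ or $z_j/\lambda_j\to\infty$. Since $u_j\in\C$, in the first case $\partial_{y_1}V\le0$, and in the second $\partial_zV\le0$ in $\{z<0\}$. Letting $y_1\to-\infty$, respectively $z\to-\infty$, we obtain a positive solution in $\R^{N-1}$. This contradicts $(F_1)$.

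Consequently $|\nabla u|\le C$ for $|y|\ge1$. If $u(y_0,0)\ge\eta$ and $|y_0|\ge1$, monotonicity gives $u\ge\eta/2$ on $\{|y|\le|y_0|,\ |z|\le\eta/C\}$. Since
\begin{equation}\label{energy}
I(u)=\Big(\frac12-\frac1{q+1}\Big)\int_\Sigma u^{q+1}dx
\end{equation}
for solutions, $|y_0|$ is bounded in terms of $\eta$. Thus $u\to0$ as $|y|\to\infty$, uniformly in $\S_{T,c}$. The maximum principle gives $u\le Ce^{-a|y|}$ for $|y|\ge1$, where we fix $a\in(1/q,1)$. A second comparison, using \eqref{G} with $\beta=aq$, gives $u\le CW$ for $|y|\ge1$.
\end{proof}

In the rest of this section we suppose, for a contradiction, that
\[
u_j\in\S_{T,c},\qquad\mu_j:=u_j(0)^{-1/m}\to0.
\]
We pass to subsequences without mention. By Lemma \ref{pointwise} and $(F_2)$, the functions $\mu_j^mu_j(\mu_j\,\cdot)$ converge in $C^2_{\rm loc}(\R^N)$ to the radial solution $U$ with $U(0)=1$. Moreover $u_j\to u_*$ in $C^2_{\rm loc}(\Sigma\setminus\{0\})$, for some solution $u_*$. Near the origin $|\nabla u_j|\le C|x|^{-m-1}$, and $2m+2<N$, so $I(u_*)=c$ by dominated convergence.

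\begin{lemma}\label{neck}
We have $|x|^mu_*\to\ell$ as $x\to0$, and $u_*$ is comparable to $\rho^{-m}W$. For every $\eta>0$ there is $R$ such that $|u_j/u_*-1|\le\eta$ on $\{|x|\ge R\mu_j\}$ for all large $j$.
\end{lemma}
\begin{proof}
For $e^t<T/2$ and $\theta\in S^{N-1}$, the functions $v_j(t,\theta):=e^{mt}u_j(e^t\theta)$ are uniformly bounded and solve
\[
v_{tt}+2\sigma v_t+\Delta_\theta v-\ell^{q-1}v+v^q=e^{2t}v.
\]
The quantity
\[
H[v](t):=\int_{S^{N-1}}\left(\frac{v_t^2-|\nabla_\theta v|^2-\ell^{q-1}v^2}2+\frac{v^{q+1}}{q+1}\right)d\theta
\]
satisfies $H[v_j]'=-2\sigma\int(\partial_tv_j)^2+O(e^{2t})$. Note that $H[\ell]<H[0]=0$.

Let $t_j\to-\infty$ with $t_j-\log\mu_j\to+\infty$, and let $v$ be a limit of $v_j(t_j+\cdot)$. By $(F_2)$, $H[v_j](\log\mu_j+R)$ is close to $H[\ell]$ when $R$, and then $j$, are large. Hence $H[v]\le H[\ell]$ on $\R$. Also $H[v]$ is nonincreasing and $\iint v_t^2<\infty$. So along a sequence $t\to+\infty$, $v$ tends to a stationary solution, which is $0$ or $\ell$ by $(F_3)$. Therefore $H[v]\equiv H[\ell]$ and $v\equiv\ell$.

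It follows that for each $\eta$ there is $R$ with $\big||x|^mu_j-\ell\big|\le\eta$ on $\{R\mu_j\le|x|\le1/R\}$ for large $j$. This proves the assertions on bounded sets. On $\{|y|\ge1\}$ we have $|u_j^q-u_*^q|\le o(1)e^{-\beta|y|}$ for $1<\beta<q$. The maximum principle and \eqref{G} give $|u_j-u_*|\le o(1)W$ there.
\end{proof}

Let $L:=-\Delta+1-qu_*^{q-1}$. For $0\le\tau<\sigma$ and symmetric functions on $\Sigma\setminus\{0\}$, we set
\[
\|w\|_\tau:=\|\rho^\tau w/u_*\|_\infty,\qquad\|h\|_\tau':=\|\rho^\tau h/u_*^q\|_\infty.
\]
Let $Y_\tau$ be the Banach space with norm $\|h\|'_\tau$, and $D_\tau$ the one with norm $\|w\|_\tau+\|Lw\|_\tau'$.

\begin{lemma}\label{fredholm}
There are bounded symmetric functions $K=(K_1,\dots,K_{d_2})$ with compact support in $\Sigma\setminus\{0\}$, and a map $\Pi w=(w(x_1),\dots,w(x_{d_1}))$ with $x_i\ne0$, such that
\[
(w,b)\in D_\tau\times\R^{d_2}\longmapsto(Lw-b\cdot K,\ \Pi w)\in Y_\tau\times\R^{d_1}
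\]
is an isomorphism for every $\tau\in[0,\sigma)$.
\end{lemma}
\begin{proof}
Near the origin write $w=e^{-mt}\psi(t,\theta)$. Then $Lw=-e^{-(m+2)t}(\mathcal L+o(1))\psi$ as $t\to-\infty$, where $o(1)$ is a potential and
\[
\mathcal L:=\partial_t^2+2\sigma\partial_t+\Delta_\theta+B.
\]
Only spherical harmonics of even degree $i$ occur. The corresponding indicial roots are $-\sigma\pm(\sigma^2+i(i+N-2)-B)^{1/2}$. For $i=0$ they have real part $-\sigma$, because $B>\sigma^2$. For $i\ge2$ they lie outside $[-1,1]$. Hence $\mathcal L$ has a bounded inverse on the even functions in $e^{-\tau t}L^\infty(\R\times S^{N-1})$, given by the same kernel for all $\tau\in[0,\sigma)$.

Fix $\tau$. By a Neumann series, the same is true, for the two weights $0$ and $\tau$, after adding the potential $o(1)$ restricted to $\{t<-R\}$ with $R$ large. Similarly, by \eqref{G}, the operator $-\Delta+1-qu_*^{q-1}\mathbf 1_{\{|y|>R\}}$ has a bounded inverse from $W^qL^\infty$ to $WL^\infty$. Cutting off these two inverses, and using a local parametrix on the compact region between them, we obtain:
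\begin{itemize}
\item[(i)] $L:D_0\to Y_0$ is invertible modulo compact operators, hence Fredholm;
\item[(ii)] each $h\in Y_\tau$ is the sum of an element of $L(D_\tau)$ and a bounded function with compact support in $\Sigma\setminus\{0\}$, and this also holds for $\tau=0$;
\item[(iii)] if $w\in D_\tau$ and $Lw$ has compact support in $\Sigma\setminus\{0\}$, then $w\in D_0$.
\end{itemize}
By (i) and (ii), we can choose $K$ to be a basis of a complement of $L(D_0)$, and $\Pi$ to be bijective on the kernel of $L$ in $D_0$. This proves the case $\tau=0$. By (ii) and (iii), the same map is bijective for every $\tau$, and the open mapping theorem applies.
\end{proof}

We denote the error in the trapezoidal rule for $s^q$ by
\[
\mathcal R(s,t):=\frac{s^{q+1}-t^{q+1}}{q+1}-\frac{s^q+t^q}2(s-t).
\]
For $0\le s\le Ct$ it satisfies $|\mathcal R(s,t)|\le C't^{q-2}|s-t|^3$.

\begin{lemma}\label{gamma}
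$\displaystyle\gamma:=\int_{\R^N}\mathcal R(U,\ell|x|^{-m})\,dx>0$.
\end{lemma}
\begin{proof}
The function $w(t):=e^{mt}U(e^t)-\ell$ solves $w''+2\sigma w'+g(w)=0$, where $g(w):=(\ell+w)^q-\ell^{q-1}(\ell+w)$. Let $\Phi(w):=\int_0^wg$ and
\[
J(t):=e^{2\sigma t}\Big(\frac12w'^2+\sigma ww'+\Phi(w)\Big).
\]
A computation gives
\[
J'=2\sigma e^{2\sigma t}\Big(\Phi(w)-\frac12wg(w)\Big)=2\sigma e^{2\sigma t}\,\mathcal R(\ell+w,\ell).
\]
Since $J(-\infty)=0$, we get $2\sigma\gamma=|S^{N-1}|\,J(+\infty)$. As $t\to+\infty$, $(w,w')$ tends to the stable focus $(0,0)$ exponentially, without reaching it. Since $g'(0)=B>\sigma^2$, for large $t$ the function $J$ is comparable to $e^{2\sigma t}(w^2+w'^2)$. Thus $J>0$ and $|J'|\le C|w|J$ for large $t$. As $w$ is integrable at $+\infty$, $J$ has a finite positive limit.
\end{proof}

\begin{proof}[$\bullet$ Proof of Theorem \ref{thm:bound}]
{\it Step 1.} The map $w\mapsto(u_*+w)^q$ is real analytic from a neighborhood of $0$ in $D_0$ to $Y_0$. By Lemma \ref{fredholm} and the Implicit Function Theorem, there is an analytic map $\xi\mapsto(u_\xi-u_*,b(\xi))\in D_0\times\R^{d_2}$, defined near $0\in\R^{d_1}$ and vanishing at $0$, such that
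\begin{equation}\label{uxi}
-\Delta u_\xi+u_\xi-u_\xi^q=b(\xi)\cdot K,\qquad\Pi(u_\xi-u_*)=\xi.
\end{equation}
Elements of $D_0$ are $O(|x|^{-m})$ at the origin, with gradient $O(|x|^{-m-1})$, and they decay exponentially. So $D_0$ embeds in $H^1(\Sigma)$, and the integrations by parts below produce no boundary terms. The function
\[
\Gamma(\xi,a):=I(u_\xi)-c+a\cdot b(\xi),\qquad a\in\R^{d_2},
\]
is analytic, and it vanishes at $0$ together with its gradient. Lemma \ref{loj} gives $\kappa>0$ such that, near $0$,
\begin{equation}\label{lojused}
\Big|I(u_\xi)-c+\frac12a\cdot b(\xi)\Big|\le C\big(|a|^2+|b(\xi)|^2+|\nabla_\xi\Gamma(\xi,a)|\big)^{1+\kappa}.
\end{equation}
We fix $\tau\in(\frac23\sigma,\sigma)$ with $(1+\kappa)\tau>\sigma$.

{\it Step 2.} Let $\xi_j:=\Pi(u_j-u_*)\to0$, $\varphi_j:=u_j-u_{\xi_j}\in D_0$, $b_j:=b(\xi_j)$ and $a_j:=\int K\varphi_j$. Then $\Pi\varphi_j=0$ and
\[
L\varphi_j+b_j\cdot K=V_j\varphi_j,\qquad V_j:=\frac{u_j^q-u_{\xi_j}^q}{u_j-u_{\xi_j}}-qu_*^{q-1}.
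\]
We have $|V_j\varphi_j|\le Cu_*^q$ everywhere. By Lemma \ref{neck}, given $\eta>0$ there is $R$ such that $|V_j|\le\eta u_*^{q-1}$ on $\{|x|\ge R\mu_j\}$ for large $j$. Thus
\[
\|V_j\varphi_j\|'_\tau\le\eta\|\varphi_j\|_\tau+C(R\mu_j)^\tau.
\]
Taking $\eta$ small and using Lemma \ref{fredholm}, we obtain
\begin{equation}\label{small}
|\varphi_j|\le Cu_*\min\{1,(\mu_j/\rho)^\tau\},\qquad|a_j|+|b_j|\le C\mu_j^\tau.
\end{equation}

{\it Step 3.} Let $\dot u$ and $\dot b$ be the derivatives of $u_\xi$ and $b$ with respect to one component of $\xi$, at $\xi_j$. We test the difference of the equations for $u_j$ and $u_{\xi_j}$ with $\dot u$, and the derivative of \eqref{uxi} with $\varphi_j$. Comparing the results, the corresponding derivative of $\Gamma$ at $(\xi_j,a_j)$ is
\[
\int(b_j\cdot K)\dot u+a_j\cdot\dot b=\int\big(u_j^q-u_{\xi_j}^q-qu_{\xi_j}^{q-1}\varphi_j\big)\dot u.
\]
Near the origin $u_*^{q+1}\le C|x|^{2\sigma-N}$. Since $|\dot u|\le Cu_*$ and $\tau<\sigma$, \eqref{small} gives
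\begin{equation}\label{grad}
|\nabla_\xi\Gamma(\xi_j,a_j)|\le C\mu_j^{2\tau}\int u_*^{q+1}\rho^{-2\tau}\le C\mu_j^{2\tau}.
\end{equation}

{\it Step 4.} We test the sum of the equations for $u_j$ and $u_{\xi_j}$ with $\varphi_j$. Since $I(u_j)=c$, we find
\[
I(u_{\xi_j})-c+\frac12a_j\cdot b_j=\int_\Sigma\mathcal R(u_j,u_{\xi_j})\,dx.
\]
By \eqref{small}, the integrand is bounded by $Cu_*^{q+1}\min\{1,(\mu_j/\rho)^{3\tau}\}$, and $3\tau>2\sigma$. We rescale by $\mu_j$ and use dominated convergence, noting that $u_{\xi_j}/u_*\to1$ uniformly. The integral equals $(\gamma+o(1))\mu_j^{2\sigma}$. Now \eqref{lojused}, \eqref{small}, \eqref{grad} and Lemma \ref{gamma} yield $\mu_j^{2\sigma}\le C\mu_j^{2(1+\kappa)\tau}$. This is false for large $j$, by the choice of $\tau$.
\end{proof}

\section{The period is nonconstant}\label{sec3}

We look for solutions of \eqref{E} in the form $u(y,kz)$, with $u(y,s)$ even and $2\pi$-periodic in $s$. Let $X$ be the space of such continuous functions, radial in $y$, with finite norm $\|u/W\|_\infty$. The equation becomes
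\begin{equation}\label{fix}
u=\G_k(u^q),\qquad\G_k:=\int_0^\infty e^{-t}e^{t\Delta_y}e^{tk^2\partial_s^2}\,dt.
\end{equation}
On functions with these symmetries, $\G_k$ maps $W^qL^\infty$ into $X$. It is compact by \eqref{G}, and it is analytic in $k>0$ because the heat semigroup on the circle is holomorphic. The map $u\mapsto u^q$ is analytic on the open set $\{\inf u/W>0\}$, which contains all positive solutions in $X$.

By $(F_4)$, the kernel of the linearization of \eqref{fix} at $(k_0,W)$ is spanned by $Z(y)\cos s$, and the eigenvalue $k^2-k_0^2$ crosses zero transversally. As in \cite{Dancer1}, the theorem of Crandall and Rabinowitz \cite{CR} gives an analytic curve $A\mapsto(k_A,U_A)$ through $(k_0,W)$, with
\[
U_A=W+AZ\cos s+o(A)\quad\mbox{in }X.
\]
It contains all solutions near $(k_0,W)$ other than the pairs $(k,W)$. By Schauder estimates the expansion can be differentiated twice. Since $\partial_sU_A=0$ for $s\in\pi\Z$, we get, as $A\to0$,
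\begin{equation}\label{expansion}
\begin{gathered}
|U_A-W|+|\nabla(U_A-W)|+|\partial_s^2U_A|\le C|A|e^{-|y|},\\
|\partial_sU_A+AZ\sin s|\le o(1)|A||\sin s|\,e^{-|y|}.
\end{gathered}
\end{equation}

Below we identify $u(y,s)$ with $u(y,kz)$, and we take $T=2\pi/k$.

\begin{lemma}\label{open}
{\rm (i)} If $u\in\C\setminus\{W\}$ is a positive solution of \eqref{fix}, then all solutions with the same $k$ that are close to $u$ in $X$ belong to $\C$.

{\rm (ii)} For $|A|$ small, $U_A\in\C$ if and only if $A\ge0$.
\end{lemma}
\begin{proof}
(i) By $(F_4)$, $\partial_su\not\equiv0$. The functions $\partial_su$ and $\partial_{y_1}u$ solve the linearized equation. They are nonpositive in $\{0<s<\pi\}$ and in $\{y_1>0\}$ respectively, and they vanish on the boundaries of these sets. By the strong maximum principle and Hopf's lemma they are negative inside, with nonzero normal derivative. Choose $R$ with $qu^{q-1}<\frac12$ for $|y|\ge R$. Nearby solutions are $C^2$-close to $u$ on $\{|y|\le R\}$, so their derivatives have the same signs there. The maximum principle extends the signs to $\{|y|>R\}$.

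(ii) On $\{|y|\le R\}$, the sign of $\partial_sU_A$ is given by \eqref{expansion}, and that of $\partial_{y_1}U_A$ by the closeness to $W$. We conclude as in (i).
\end{proof}

\begin{proposition}\label{period}
For every $A_0>0$ there exist $0<A_1<A_2<\min\{A_0,\frac54A_1\}$ such that $k_{A_1}\ne k_{A_2}$.
\end{proposition}
\begin{proof}
Otherwise $k_A=k_0$ for all small $A\ge0$. Then $I(U_A)$ is constant, because each $U_A$ is a critical point of the same functional. Let $T:=2\pi/k_0$, $c:=I(W)$ and $\S:=\S_{T,c}$. By Theorem \ref{thm:bound} and Lemma \ref{pointwise}, $\S$ is bounded in $X$. Its elements satisfy \eqref{fix} and $\|u\|_\infty\ge1$, so $\S$ is compact in $X$.

By Lemma \ref{open}(ii), near $W$ the set $\S$ is the half-arc $\{U_A:A\ge0\}$. Let $u\in\S\setminus\{W\}$. By Lemma \ref{open}(i), near $u$ the set $\S$ is defined by the analytic equations \eqref{fix} and $\int u^{q+1}=\int W^{q+1}$; see \eqref{energy}. By the Lyapunov--Schmidt reduction, it is locally an analytic subset of a finite-dimensional analytic manifold, tangent at $u$ to the kernel of the linearization.

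Consider the differences of distinct elements of $\S$, and the nonzero elements of the kernels at points of $\S$, all normalized in $X$. They lie in the image under $\G_{k_0}$ of a bounded set, so their closure is compact. Hence there is a linear map $\pi:X\to\R^D$, given by finitely many point evaluations, that vanishes at none of them. Then $\pi$ is injective on $\S$ and is an immersion on the local manifolds. Therefore $\pi(\S)$ is a compact semianalytic set. It is a real analytic set near each of its points, except for $\pi(W)$, where it is a half-arc.

By \cite{Loj}, $\pi(\S)$ has a finite triangulation. For a simplex $\Delta$, let $N(\Delta)$ be the number of simplices that contain $\Delta$ properly. Modulo $2$, $N(\Delta)$ is the Euler characteristic of the link of an interior point of $\Delta$. Sullivan's theorem \cite{Sullivan} states that the link of a point in a real analytic set has even Euler characteristic. So $N(\Delta)$ is even for all $\Delta$, except for the vertex $\pi(W)$, where it equals $1$. But
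\[
\sum_\Delta N(\Delta)=\sum_\Delta\big(2^{\dim\Delta+1}-2\big)
\]
is even, a contradiction.
\end{proof}

\section{Solutions concentrating on a chord}\label{sec4}

We work in $\Omega_\eps:=\Omega/\eps$, with the equation $-\Delta u+u=f(u)$, $f(s):=(s^+)^q$. For $(P,Q)$ close to $\Lambda$, let $e:=(Q-P)/|Q-P|$ and $l:=|Q-P|/\eps$. We write $x=P/\eps+y+ze$ with $y\in e^\perp$. There is $r_0>0$, uniform in a fixed neighborhood of $\Lambda$, such that one component of $\Omega_\eps\cap\{|y|<r_0/\eps\}$ is the tube
\[
\mathcal T:=\{|y|<r_0/\eps,\ h_P(y)<z<l-h_Q(y)\}.
\]
Here $h_P(0)=h_Q(0)=0$, and both functions satisfy $|\nabla h|\le1$ and $|\nabla^2h|\le C\eps$. We set
\[
\vartheta=(\vartheta_P,\vartheta_Q):=(\nabla h_P(0),\nabla h_Q(0))\in e^\perp\times e^\perp.
\]
Through these graphs we identify $e^\perp\times e^\perp$ with the tangent space of $\partial\Omega\times\partial\Omega$. Then $\vartheta$ is a vector field with the same zeros as $\nabla d$, and the derivative of $d$ along it is $-|\vartheta|^2$. In particular, $\vartheta$ has the same index as $\nabla d$, since the dimension $2n$ is even.

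Let $\chi$ be a smooth cut-off function, equal to $1$ on $[0,1]$ and to $0$ on $[\frac32,\infty)$. For small $A>0$ and $s_P\in\R$, our approximate solution is
\[
\tilde u:=\chi(2\eps|y|/r_0)\,U_A(y,k_Az+s_P)\ \mbox{ in }\mathcal T,\qquad\tilde u:=0\ \mbox{ elsewhere}.
\]
For an integer $j$, to be chosen later, we define
\begin{equation}\label{sQ}
s_Q:=2\pi j-k_Al-s_P,\qquad v:=(A\sin s_P,\ \vartheta_P,\ A\sin s_Q,\ \vartheta_Q).
\end{equation}
Since $U_A(y,k_Az+s_P)=U_A(y,k_A(l-z)+s_Q)$, the two ends play the same role. The vector $v$ measures the defect in the boundary condition.

On the half-space $\R^N_+:=\{z>0\}$, let
\[
\mathcal B_0(\varphi,\psi):=\int\big(\nabla\varphi\cdot\nabla\psi+\varphi\psi-qW^{q-1}\varphi\psi\big),\qquad J_0:=Z(y)\cos k_0z,\qquad J_i:=\partial_iW.
\]
We fix $E_0,\dots,E_n\in C_c^\infty(\{|y|<1,\ 1<z<2\})$ with $\int E_iJ_{i'}=\delta_{ii'}$. We take $E_0$ radial in $y$, and $E_i=y_iE(|y|,z)$ for $i\ge1$. In this way, what follows does not depend on the choice of an orthonormal basis of $e^\perp$.

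\begin{lemma}\label{half}
Let $\delta>0$ be small, and let $F$ be a linear functional such that $|F(\psi)|\le\|F\|\,\|e^{-\delta z}\psi\|_{H^1(\R^N_+)}$. There exists $\varphi$, depending linearly on $F$, such that $\|e^{\delta z}\varphi\|_{H^1}\le C_\delta\|F\|$ and
\[
\mathcal B_0(\varphi,\psi)+\sum_iF(J_i)\int E_i\psi=F(\psi)\qquad\mbox{for all }\psi.
\]
\end{lemma}
\begin{proof}
Subtracting $\sum F(J_i)E_i$, we may assume that $F(J_i)=0$ for all $i$. We decompose in $L^2(\R^n)$ along $Z$, the $\partial_iW$, and their orthogonal complement. On the complement $\mathcal B_0$ is coercive by $(F_4)$, and it remains so after conjugation by $e^{\delta z}$. There the Lax--Milgram lemma applies. Each of the other components satisfies an equation $-\phi''-k^2\phi=F'$ on $(0,\infty)$, with $k=k_0$ or $k=0$. We solve it by integration from $+\infty$, which is bounded in the weighted norms. The Neumann condition at $0$ holds in the weak sense exactly when $F'(\cos kz)=0$, and this is our assumption.
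\end{proof}

We fix such a $\delta$, with $\delta<\min\{\frac18,\ r_0/(8\operatorname{diam}\Omega)\}$. On $\Omega_\eps$ we set
\[
\zeta:=\big(\min\{z,l-z\}\big)^+,\qquad\|\varphi\|_\pm:=\|e^{\pm\delta\zeta}\varphi\|_{H^1},\qquad\|F\|_*:=\sup_{\|\psi\|_-\le1}F(\psi).
\]
Let $\mathcal B$ be defined like $\mathcal B_0$, on $\Omega_\eps$ and with potential $f'(\tilde u)$. We transfer functions from $\R^N_+$ to the two ends of $\mathcal T$ by the shears $(y,z)\mapsto(y,z+h_P(y))$ and $(y,z)\mapsto(y,l-z-h_Q(y))$. This defines $J_i^P,E_i^P,J_i^Q,E_i^Q$. For $\lambda=(\lambda^P,\lambda^Q)\in(\R\times e^\perp)^2$ we write
\[
\lambda\cdot E:=\sum_i(\lambda^P_iE_i^P+\lambda^Q_iE_i^Q).
\]
Finally, $M$ denotes the diagonal matrix that multiplies the scalar components by $k_0\|Z\|_2^2$ and the components in $e^\perp$ by $\|\partial_1W\|_2^2$.

\begin{proposition}[\textbf{Finite-dimensional reduction}]\label{reduction}
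For every $\eta>0$ there is $\eta_1>0$ with the following property. If $A,|\vartheta|,\eps<\eta_1$, there exist $\varphi$ and $\lambda$ such that $u:=\tilde u+\varphi$ is a weak solution of
\[
-\Delta u+u-f(u)=-\lambda\cdot E\ \mbox{ in }\Omega_\eps,\qquad\partial_\nu u=0\ \mbox{ on }\partial\Omega_\eps,
\]
and
\begin{equation}\label{est}
\|\varphi\|_\infty\le C(|v|+\eps),\qquad|\lambda+Mv|\le\eta|v|+C\eps.
\end{equation}
For fixed $\eps$, $\lambda$ depends continuously on $(P,Q,A,s_P)$.
\end{proposition}
\begin{proof}
We take a large number $R$, and then $\eta_1$ small depending on $R$. We denote by $o(1)$ any quantity that can be made arbitrarily small by these choices. The constants $C$ do not depend on $R$ or on the parameters.

{\it Step 1: the linear problem.} Choose a partition of unity $1=\chi_P+\chi_Q+\chi_\infty$ on $\Omega_\eps$, with bounded gradients, as follows. The sum $\chi_P+\chi_Q$ equals $\chi(|y|/R)$ in $\mathcal T$ and zero elsewhere. Moreover $\chi_P=0$ for $z>\frac l2+1$, and $\chi_Q=0$ for $z<\frac l2-1$. Choose also $\tilde\chi_P,\tilde\chi_Q,\tilde\chi_\infty$, equal to $1$ on the respective supports and with gradients $O(1/R)$. We require that $\tilde\chi_P$ be supported in $\mathcal T\cap\{|y|<3R,\ z<\frac34l\}$, symmetrically for $\tilde\chi_Q$, and that $\tilde\chi_\infty=0$ on $\mathcal T\cap\{|y|<R/2\}$.

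Given $F$, we transfer $F(\chi_P\,\cdot)$ and $F(\chi_Q\,\cdot)$ to the half-space. Their norms there are at most $C\|F\|_*$, since $\zeta$ differs by a bounded amount from the half-space variable $z$ on the supports. Lemma \ref{half} gives $\varphi_P$ and $\varphi_Q$, which we transfer back. Let $\varphi_\infty$ be the Neumann solution of $-\Delta\varphi_\infty+\varphi_\infty=F(\chi_\infty\,\cdot)$ in $\Omega_\eps$. By the Lax--Milgram lemma, $\|\varphi_\infty\|_+\le C\|F\|_*$. Put
\[
\varphi:=\tilde\chi_P\varphi_P+\tilde\chi_Q\varphi_Q+\tilde\chi_\infty\varphi_\infty,\qquad\lambda_i^P:=F(\chi_PJ_i^P),\qquad\lambda_i^Q:=F(\chi_QJ_i^Q).
\]
Then $\|\varphi\|_++|\lambda|\le C\|F\|_*$, and
\[
\Big|\mathcal B(\varphi,\psi)+\int(\lambda\cdot E)\psi-F(\psi)\Big|\le o(1)\|F\|_*\|\psi\|_-.
\]
Indeed, there are only four sources of error. The commutators with the cut-off functions are $O(1/R)$. On $\{|y|<3R\}$ the shears are $O(|\vartheta|+R\eps)$-close to isometries. On the same set $f'(\tilde u)-f'(W)=o(1)$. On the support of $\tilde\chi_\infty$, $f'(\tilde u)=o(1)$.

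A Neumann series now gives a linear operator $F\mapsto(\varphi,\lambda)$ that solves
\[
\mathcal B(\varphi,\cdot)+\lambda\cdot E=F
\]
exactly, with $\|\varphi\|_++|\lambda|\le C\|F\|_*$ and
\begin{equation}\label{lambda}
\lambda_i^P=F(\chi_PJ_i^P)+o(1)\|F\|_*,\qquad\lambda_i^Q=F(\chi_QJ_i^Q)+o(1)\|F\|_*.
\end{equation}
This operator is strongly continuous in the parameters. If $F$ is given by a bounded interior density $g_1$ and a bounded boundary density $g_2$, local elliptic estimates also give
\[
\|\varphi\|_\infty\le C(\|F\|_*+\|g_1\|_\infty+\|g_2\|_\infty).
\]

{\it Step 2: the error.} Let $F_0(\psi):=-\int(\nabla\tilde u\cdot\nabla\psi+\tilde u\psi-f(\tilde u)\psi)$. Since $U_A$ is an exact solution, the interior density of $F_0$ comes only from the cut-off function. It is $O(e^{-r_0/(2\eps)})$, so by the choice of $\delta$ it contributes $O(\eps)$ to all the norms. On the graph of $h_P$, the boundary density with respect to $dy$ is $\partial_z\tilde u-\nabla h_P\cdot\nabla_y\tilde u$. We have $|\nabla h_P-\vartheta_P|\le C\eps|y|$ and $|h_P|\le|\vartheta||y|+C\eps|y|^2$. By \eqref{expansion}, this density equals
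\[
-k_0(A\sin s_P)Z-\vartheta_P\cdot\nabla W+O\big((o(1)|v|+\eps)e^{-|y|/2}\big).
\]
The same formula holds at $Q$. On both graphs $\zeta\le|y|$. Therefore $\|F_0\|_*$ and the densities of $F_0$ are $O(|v|+\eps)$. Since $Z,\partial_1W,\dots,\partial_nW$ are orthogonal, we also get
\begin{equation}\label{force}
\big(F_0(\chi_PJ^P_i),\ F_0(\chi_QJ_i^Q)\big)_i=-Mv+o(1)|v|+O(\eps).
\end{equation}

{\it Step 3: the nonlinear problem.} We must solve
\[
\mathcal B(\varphi,\cdot)+\lambda\cdot E=F_0+\mathcal N(\varphi),\qquad\mathcal N(\varphi):=f(\tilde u+\varphi)-f(\tilde u)-f'(\tilde u)\varphi.
\]
Let $C_1$ be a large constant, and consider the closed set where $\|\varphi\|_+$ and $\|\varphi\|_\infty$ are at most $C_1(|v|+\eps)$. On this set, $|\mathcal N(\varphi)-\mathcal N(\varphi')|\le o(1)|\varphi-\varphi'|$ pointwise. By Steps 1 and 2, the associated fixed point map preserves the set and is a contraction for $\|\cdot\|_+$. Its fixed point is continuous in the parameters. The estimates \eqref{est} follow from \eqref{lambda} and \eqref{force}.
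\end{proof}

\begin{proof}[$\bullet$ Proof of Theorem \ref{thm:general}]
{\it Step 1: choice of the parameters.} Fix $\eta$ so that $\eta|v|\le\frac12|Mv|$ for all $v$, and let $\eta_1$ be given by Proposition \ref{reduction}. By Proposition \ref{period}, there are small numbers $A_1<A_2<\min\{\eta_1,\frac54A_1\}$ with $k_{A_1}\ne k_{A_2}$. Say $k_{A_1}<k_{A_2}$; the other case is symmetric.

By Sard's theorem, the compact set $d(\Lambda)$ has measure zero. So $\Lambda$ splits into finitely many disjoint compact pieces, on each of which $d$ has arbitrarily small oscillation. The index is additive, so one piece is essential. We choose a small neighborhood $O$ of this piece, and numbers $\alpha_1<\alpha_2$, such that $\mathrm{ind}(\nabla d,O)\ne0$, $\vartheta\ne0$ on $\partial O$, and
\begin{equation}\label{window}
|\vartheta|<\eta_1,\qquad k_{A_1}d<\alpha_1<\alpha_2<k_{A_2}d\qquad\mbox{on }\overline O.
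\end{equation}
All these choices are independent of $\eps$. For \emph{every} small $\eps$ there are at least $c_0/\eps$ integers $j$ with $2\pi j\eps\in[\alpha_1,\alpha_2]$. We fix one of them in \eqref{sQ}.

{\it Step 2: a zero of $\lambda$.} Let
\[
\mathcal Q:=O\times(A_1,A_2)\times(-1,1),\qquad\mathcal O:=\{(P,Q,A,s_P)\in\mathcal Q:\ |s_Q|<1\}.
\]
We regard $\lambda$ and $v$ as vector fields on $\overline{\mathcal O}$. By \eqref{window}, for small $\eps$ we have $s_Q>1$ on the face $A=A_1$ of $\mathcal Q$, and $s_Q<-1$ on the face $A=A_2$. Hence, at each point of $\partial\mathcal O$, either $(P,Q)\in\partial O$, or $|s_P|=1$, or $|s_Q|=1$. So $|v|$ is bounded below on $\partial\mathcal O$ by a positive constant independent of $\eps$ and $j$.

By \eqref{est}, for small $\eps$ the field $\lambda$ is homotopic to $-Mv$ without zeros on $\partial\mathcal O$. In turn, $v$ is homotopic to $(s_P,\vartheta_P,s_Q,\vartheta_Q)$. By excision, the index of the latter field can be computed on $\mathcal Q$. There we deform $s_Q$ linearly into $\frac12(A_1+A_2)-A$, which has the same signs on the two faces. The product formula gives
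\[
\mathrm{ind}(\lambda,\mathcal O)=\pm\,\mathrm{ind}(\nabla d,O)\ne0.
\]
Thus $\lambda$ vanishes at some point of $\mathcal O$.

At this point $u=\tilde u+\varphi$ is a bounded weak solution of $-\Delta u+u=f(u)$ with Neumann conditions, and \eqref{est} gives
\[
|v|\le C\eps,\qquad\|u-\tilde u\|_\infty\le C\eps.
\]
By elliptic regularity and the maximum principle, $u(\cdot/\eps)$ is a positive classical solution of \eqref{P}. Since $W(0)>1$ and $A_2$ is small, it satisfies the inequalities in the statement, and in particular it is nonconstant. As $|\vartheta|\le C\eps$, the pair $(P,Q)$ approaches $\Lambda$ when $\eps\to0$.

{\it Step 3: different integers give different solutions.} We have $|s_P|+|s_Q|\le C\eps/A_1$. So, along the chord, the phase $s=k_Az+s_P$ runs from $o(1)$ to $2\pi j+o(1)$ as $\eps\to0$. Consider the set
\[
\{x\in\overline{\Omega_\eps}:\ u(x)>W(0)+\tfrac34A_1Z(0)\}.
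\]
Recall that $U_A=W+AZ\cos s+o(A)$ and $A_1<A<\frac54A_1$. On this set $|y|$ is small and $s$ is within distance $1$ of $2\pi\Z$, because $\cos1<\frac35$. Hence the set is covered by $j+1$ pieces of diameter less than $\pi/k_0$. It also contains the two endpoints of the chord, and the $j-1$ points of the chord where $s=2\pi,\dots,2\pi(j-1)$. These $j+1$ points have mutual distances larger than $\pi/k_0$. So $j+1$ is the largest cardinality of a $\pi/k_0$-separated subset, and $u$ determines $j$.
\end{proof}

\begin{proof}[$\bullet$ Proof of Theorem \ref{thm:main}]
Let $\Omega\subset\R^N$ be smooth, bounded and convex. Every critical point of $d$ off the diagonal is an orthogonal chord, and there are no such points near the diagonal. So the set $\Lambda$ of all orthogonal chords is compact. For small $r>0$, the set $\{d\ge r\}$ is a compact manifold with boundary. It is the complement of a tubular neighborhood of the diagonal, hence homotopy equivalent to $S^{N-1}$. The field $-\nabla d$ points outward on its boundary. By the Poincar\'e--Hopf theorem its index is $\chi(S^{N-1})$, which equals $2$ when $N$ is odd. Thus $\Lambda$ is essential, and Theorem \ref{thm:general} applies with $N=3$.
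\end{proof}

\appendix

\section{An inequality of \L ojasiewicz type}\label{A}

We use three standard facts about analytic functions and subanalytic sets, see \cite{BiMi,vdDM}. First, an analytic function is constant on its critical points near a given critical point. Second, a bounded subanalytic function of $s\in[0,1]$ is either zero for small $s>0$ or asymptotic to a nonzero multiple of a power of $s$. Third, each point in the closure of a subanalytic set is the endpoint of an analytic curve in that set.

\begin{lemma}\label{loj}
Let $\Gamma(\xi,a)$ be real analytic near $0\in\R^{d_1}\times\R^{d_2}$, with $\Gamma(0)=0$ and $\nabla\Gamma(0)=0$. Set
\[
b:=\nabla_a\Gamma,\qquad\Psi:=\Gamma-\tfrac12a\cdot b,\qquad\varrho:=|a|^2+|b|^2+|\nabla_\xi\Gamma|.
\]
There exist $C,\kappa>0$ such that $|\Psi|\le C\varrho^{1+\kappa}$ near $0$.
\end{lemma}
\begin{proof}
We work in a small closed ball in which $\Gamma$ vanishes at all its critical points. There $\Psi=0$ wherever $\varrho=0$. The function $s\mapsto\max\{|\Psi|:\varrho\le s\}$ is subanalytic. If the conclusion fails, this function is therefore at least $2\eta s$ for some $\eta>0$ and all small $s$. So the set $\{|\Psi|>\eta\varrho\}$ has a zero of $\varrho$ in its closure. Choose an analytic curve, with parameter $t\in[0,1)$, that starts at this zero and lies in the set for $t>0$. Along the curve,
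\[
\Psi'=\nabla_\xi\Gamma\cdot\xi'+\tfrac12(b\cdot a'-a\cdot b').
\]
The first term is $O(\varrho)$. If $(a,b)$ vanishes identically, so does the second. Otherwise $(a,b)=(a_0,b_0)t^k+O(t^{k+1})$, with $k\ge1$ and $(a_0,b_0)\ne0$. The terms of order $t^{2k-1}$ cancel, so the second term is $O(t^{2k})=O(\varrho)$. Since $\varrho$ is nondecreasing for small $t$ and $\Psi$ vanishes at $t=0$, we get $|\Psi|\le Ct\varrho$. This contradicts $|\Psi|>\eta\varrho$.
\end{proof}

\end{document}
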